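\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{introtwo}{Theorem \ref{thm:two}}
\newtheorem*{introstretch}{Theorem \ref{thm:stretch}}
\newtheorem*{introthree}{Theorem \ref{thm:three}}
\newtheorem*{againcut}{Theorem \ref{thm:cut}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb CP}
\newcommand{\cC}{\mathcal C}
\newcommand{\unV}{\underline V}
\newcommand{\und}{\underline d}
\newcommand{\sss}{\mathfrak s}
\newcommand{\sst}{\mathfrak t}
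\DeclareMathOperator{\gr}{gr}

\title[Rational cuspidal curves of odd degree]{A short proof of the Borodzik--Hom theorems on rational cuspidal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borodzik and Hom used involutive Heegaard Floer homology to restrict the singularities of rational cuspidal plane curves of odd degree. We derive their restrictions from a single Mayer--Vietoris sequence, obtained by cutting a staircase complex in half. One of their bounds improves by one. A separate geometric argument extends their additivity theorem from two cusps to three.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
An algebraic curve in $\CP^2$ is \emph{rational cuspidal} if it is homeomorphic to a sphere. A basic question is which collections of singularities such a curve can carry. Prompted by a conjecture of Fern\'andez de Bobadilla, Luengo, Melle-Hern\'andez and N\'emethi \cite{FLMN}, Borodzik and Livingston \cite{BL} obtained strong restrictions from the $d$--invariants of the boundary of a neighborhood of the curve. Bodn\'ar and N\'emethi \cite{BN} showed that these restrictions see only the multiplicities occurring in the resolution, and not how they are distributed among the cusps.

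For curves of odd degree, Borodzik and Hom \cite{BH} found finer restrictions, using the involutive invariants of Hendricks and Manolescu \cite{HM}. Golla and K\"utle \cite{GK} later observed that the septics excluded in \cite{BH} are also excluded by the Rokhlin invariant, but we know of no other proof of the general statements.

The topological part of the proof in \cite{BH} is brief. Most of the work lies in two separate analyses of tensor products of staircase complexes \cite[Sections 6 and 7]{BH}, the second of which takes nine steps and uses an auxiliary graph with four colors of edges. A number-theoretic appendix by Schinzel is also needed. In this note one exact sequence replaces both analyses, and one linear equation replaces the appendix. We start from the same general theorems on Floer homology as Borodzik and Hom, and we assume none of their results.

\subsection{Main results}
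Throughout, $C\subset\CP^2$ is a rational cuspidal curve of degree $h$ with singular points $z_1,\ldots,z_n$. We write $K_i$, $S_i$ and $\delta_i$ for the link, the semigroup and the $\delta$--invariant of $z_i$. Rasmussen's invariant $V_0$ is recalled in Section~\ref{sec:floer}; for a cusp it is given by $V_0(K_i)=\#(S_i\cap[0,\delta_i))$.

The first result contains \cite[Theorems 4.9 and 4.10]{BH}.

\begin{introtwo}
If $h$ is odd and $n=2$, then
\[V_0(K_1\#K_2)=V_0(K_1)+V_0(K_2)=\frac{h^2-1}{8}.\]
Moreover, $\delta_1\in S_1$ or $\delta_2\in S_2$.
\end{introtwo}

The second improves the bounds of \cite[Theorems 4.7 and 4.8]{BH} by one.

\begin{introstretch}
Let $h$ be odd, $n\ge2$ and $\delta_1\notin S_1$. Let $s$ be the least positive integer with $\delta_1+s\in S_1$. Then $\delta_2+\ldots+\delta_n>s$. In particular, if $z_1$ has Puiseux sequence $(p;q)$ and $q/p$ has regular continued fraction $[a_0,\ldots,a_k]$, $a_k\geq 2$, then
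\[\delta_2+\ldots+\delta_n>\left\lfloor\frac{a_k-1}{2}\right\rfloor+1.\]
\end{introstretch}

\begin{remark}
In the arXiv version of \cite{BH}, whose numbering we follow, Theorem~4.8 is printed with the hypothesis $\delta_1\in S_1$. This is a misprint for $\delta_1\notin S_1$. The theorem is obtained there as the torus knot case of Theorem~4.7, which assumes that $K_1$ is odd, and by \cite[Proposition 3.8]{BH} this means $\delta_1\notin S_1$. We claim no such bound when $\delta_1\in S_1$.
\end{remark}

As a supplement, we give a second proof of additivity, which involves no chain complexes and also applies to three cusps. It relies on a theorem of Lin \cite{Lin} and is not used for the results above. We have not found the case $n=3$ in the literature. The statement is false for $n=4$.

\begin{introthree}
If $h$ is odd and $n\in\{2,3\}$, then $\sum_{i}V_0(K_i)=(h^2-1)/8$.
\end{introthree}

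\subsection{Outline of the proof}
Let $K=K_1\#\ldots\#K_n$. As in \cite{BL,BH}, the complement of a curve of odd degree shows that $V_0(K)$ equals the involutive invariant $\unV_0(K)$. Upper bounds for $V_0(K)$ come from explicit cycles, so the task is to bound $\unV_0(K)$ from below.

The complex of $K_1$ is a staircase, and conjugation exchanges its two halves. This divides the complex of $K$ into two halves as well, whatever the other summands are. At a low enough filtration level, the homology in grading zero is the direct sum of the homologies of the halves. An invariant class then has the form $a+\iota a$, and such a class cannot generate the homology of the full complex. This is the required lower bound.

The closest precedent is Step~7 of \cite[Section 7]{BH}, where a parity count forces a cycle of the auxiliary graph to cross the middle of the first staircase.

Floer homology has coefficients in $\F=\Z/2\Z$.

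\section{Involutive Floer homology}\label{sec:floer}

\subsection{The invariants $V_0$ and $\unV_0$}
For a knot $K\subset S^3$, write $\cC(K)$ for $\mathit{CFK}^\infty(K)$. It is a free complex over $\F[U,U^{-1}]$ with a grading $\gr$ and two filtrations $\alpha,\beta$, and $H_0(\cC(K))=\F$. The variable $U$ lowers $\gr$ by two and each filtration by one. We fix a homogeneous filtered basis and call the elements $U^jx$, with $x$ in the basis, \emph{generators}. The generators with $\max(\alpha,\beta)\le r$ span, over $\F$, a subcomplex $\cC(K)_{\le r}$. Call a class in $H_0(\cC(K)_{\le r})$ \emph{essential} if its image in $H_0(\cC(K))$ is nonzero.

The conjugation map $\iota_K$ of \cite{HM} is a grading-preserving homotopy equivalence of $\cC(K)$ which exchanges the two filtrations. It therefore preserves each $\cC(K)_{\le r}$. We have
\begin{align*}
V_0(K)&=\min\{r: H_0(\cC(K)_{\le r})\text{ has an essential class}\},\\
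\unV_0(K)&=\min\{r: H_0(\cC(K)_{\le r})\text{ has an essential class fixed by }\iota_K\}.
\end{align*}
These are the usual descriptions in terms of $A_0^-=\cC(K)_{\le0}$, since $U^r$ identifies $H_0(\cC(K)_{\le r})$ with $H_{-2r}(A_0^-)$; see \cite[Section 8]{Zem} and \cite[Lemma 2.12(a)]{HMZ}.

\subsection{Surgeries and connected sums}
We quote two general results. For an integer $p>0$, take the Spin$^c$ structure on the trace of $p$--surgery on $K$ whose first Chern class has value $p$ on a generator of $H_2$. Its restriction $\sss_0$ to $S^3_p(K)$ comes from a Spin structure.

\begin{theorem}[{\cite{OS03}; \cite[Theorems 1.3, 1.6 and equation (1)]{HM}}]\label{thm:HM}
The correction terms $d$ and $\und$ vanish for the unique Spin structure on the boundary of a smooth $\F$--homology four--ball. If $p\ge g(K)$, then
\[d(S^3_p(K),\sss_0)=\frac{p-1}{4}-2V_0(K),\qquad
\und(S^3_p(K),\sss_0)=\frac{p-1}{4}-2\unV_0(K).\]
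\end{theorem}

For a generator $x$, expand $\partial x$ as a sum of generators. Let $\Phi x$ be the sum of those terms $y$ for which $\alpha(x)-\alpha(y)$ is odd. Define $\Psi x$ in the same way using $\beta$.

\begin{theorem}[{Zemke \cite[Theorem 1.1]{Zem}}]\label{thm:Zem}
Up to filtered homotopy equivalence, $\cC(K\#J)=\cC(K)\otimes_{\F[U,U^{-1}]}\cC(J)$, with conjugation map
\[\iota=\iota_K\otimes\iota_J+U^{-1}\,\Phi\iota_K\otimes\Psi\iota_J.\]
\end{theorem}

Any filtered models of the two factors may be used here; see \cite[Section 2]{Zem}.

\section{L--space knots and their sums}

\subsection{Staircases}\label{sec:stair}
Let $K$ be a nontrivial L--space knot of genus $g$. Its Alexander polynomial is $\Delta_K(t)=\sum_{i=0}^{2m}(-1)^it^{e_i}$, where $0=e_0<\ldots<e_{2m}$ and $e_i+e_{2m-i}=2g$. Define $S\subset\Z_{\ge0}$ by $\Delta_K(t)/(1-t)=\sum_{j\in S}t^j$. The link of a cusp is such a knot \cite{Hed}; in that case $g$ is the $\delta$--invariant and $S$ is the semigroup \cite{Wall}.

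By \cite{OS05} (see also \cite{BL}) and \cite[Section 7]{HM}, the complex $\cC(K)$ has a model with basis $x_0,\ldots,x_{2m}$, called the \emph{staircase}. For even $i$, the element $x_i$ is a cycle of grading $0$. For odd $i$, it has grading $1$ and $\partial x_i=x_{i-1}+x_{i+1}$. Furthermore,
\[\alpha(x_i)=\#(S\cap[0,e_i)),\qquad
\beta(x_i)=\#(\Z_{\ge e_i}\setminus S)=\alpha(x_{2m-i}),\qquad
\iota_Kx_i=x_{2m-i}.\]
Thus every $x_i$ with $i$ even generates $H_0(\cC(K))$, and there are no nonzero cycles of odd grading. The element $x_{2m}$ lies at $(\alpha,\beta)=(g,0)$. The middle element $x_m$ lies at $(v,v)$, where $v=\#(S\cap[0,g))\ge1$.

\begin{definition}[\cite{BH}]
The knot $K$ is \emph{odd} if $m$ is odd, or equivalently if $g\notin S$. Otherwise it is \emph{even}. Its \emph{stretch} is $s=e_{m+1}-e_m$. This is the length of the longest run $g,g+1,\ldots$ lying entirely inside or entirely outside $S$.
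\end{definition}

For odd $K$, the formulas above show that
\begin{equation}\label{eq:neighbors}
x_{m-1}\text{ lies at }(v-s,v),\qquad x_{m+1}\text{ lies at }(v,v-s).
\end{equation}
Along any staircase $\alpha$ is nondecreasing and $\beta$ is nonincreasing, so every $x_i$ has $\max(\alpha,\beta)\ge v$. Equality holds for an even index, namely $m$ or $m-1$. Hence $v=V_0(K)$.

\begin{theorem}[{Schinzel \cite[Appendix A]{BH}}]\label{thm:sch}
Let $1<p<q$ be coprime and let $q/p=[a_0,\ldots,a_k]$ with $a_k\ge2$. The torus knot $T(p,q)$ has stretch $\lfloor(a_k-1)/2\rfloor+1$.
\end{theorem}

Appendix~\ref{app} contains a short proof.

\subsection{Lower bounds for $\unV_0$}
The following theorem, proved in Section~\ref{sec:cut}, is the main step.

\begin{theorem}\label{thm:cut}
Let $K$ be a nontrivial L--space knot and let $J$ be any knot. If $\cC(J)_{\le r}$ has no homology in gradings $0$ and $-1$, then $\unV_0(K\#J)>V_0(K)+r$.
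\end{theorem}

In the rest of this section $K_1,\ldots,K_n$ are arbitrary nontrivial L--space knots, $n\ge2$, and $v_i=V_0(K_i)$.

\begin{corollary}\label{cor:lower}
We have $\unV_0(K_1\#K_2)\ge v_1+v_2$ and $\unV_0(K_1\#\ldots\#K_n)>v_1$.
\end{corollary}

\begin{proof}
The complex $\cC(K_2)_{\le v_2-1}$ is zero in grading $0$ and has no nonzero cycles in grading $-1$. Theorem~\ref{thm:cut} gives the first inequality, and with it the second for $n=2$.

Let $n\ge3$ and $J=K_2\#\ldots\#K_n$. In a staircase, $\alpha(x_i)\ge1$ unless $i=0$, and $\beta(x_i)\ge1$ unless $i=2m$. So the quantity $\alpha+\beta-\gr$, which $U$ does not change, is at least $1$ on every generator. It is additive under tensor products, hence at least $n-1\ge2$ on every generator of $\cC(J)$. Therefore $\cC(J)_{\le0}$ lies in gradings at most $-2$, and Theorem~\ref{thm:cut} applies with $r=0$.
\end{proof}

\subsection{Upper bounds for $V_0$}
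Here we use the same cycles as \cite{BH}. The strict inequality in (a) is \cite[Theorem 3.16]{BH}.

\begin{proposition}\label{prop:upper}\
\begin{itemize}
\item[(a)] $V_0(K_1\#K_2)\le v_1+v_2$, and the inequality is strict if both knots are odd.
\item[(b)] If $K_1$ is odd and its stretch is at least $g'=g(K_2)+\ldots+g(K_n)$, then $V_0(K_1\#\ldots\#K_n)\le v_1$.
\end{itemize}
\end{proposition}

\begin{proof}
A tensor product of basis elements of even index generates $H_0$, and filtration levels add. This gives the weak inequality in (a). Let $s_i$ be the stretch of $K_i$. If both knots are odd, \eqref{eq:neighbors} provides such a product at $(v_1+v_2-s_1,\,v_1+v_2-s_2)$. For (b), tensor the element at $(v_1-s_1,v_1)$ with the last elements of the other staircases. The product lies at $(v_1-s_1+g',\,v_1)$.
\end{proof}

\section{Rational cuspidal curves}

\subsection{The complement of the curve}
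We return to the curve $C$ and put $K=K_1\#\ldots\#K_n$. The argument of this subsection comes from \cite{BL,BH}.

\begin{proposition}\label{prop:ball}
If $h$ is odd, then $V_0(K)=\unV_0(K)=(h^2-1)/8$.
\end{proposition}

\begin{proof}
Join small balls around the singular points by thickened arcs of $C$, so as to form one ball. Its boundary meets $C$ in $K$, and the rest of $C$ is a smooth disk. Hence a regular neighborhood $N$ of $C$ is the trace of surgery on $K$ with framing $C\cdot C=h^2$; see \cite[Section 3]{BL}.

Let $W$ be the closure of $\CP^2\setminus N$. Since $h$ is odd, the restriction $H^j(\CP^2;\F)\to H^j(C;\F)$ is bijective for $j\le3$. By duality, $H_i(W;\F)\cong H^{4-i}(\CP^2,C;\F)=0$ for $i>0$. So $S^3_{h^2}(K)$ bounds the $\F$--homology ball $-W$. The genus formula gives $g(K)=\sum\delta_i=(h-1)(h-2)/2<h^2$, and the claim follows from Theorem~\ref{thm:HM}.
\end{proof}

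\subsection{Restrictions on the singular points}

\begin{theorem}\label{thm:two}
If $h$ is odd and $n=2$, then
\[V_0(K_1\#K_2)=V_0(K_1)+V_0(K_2)=\frac{h^2-1}{8}.\]
Moreover, $\delta_1\in S_1$ or $\delta_2\in S_2$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:upper}(a) and Corollary~\ref{cor:lower} give
\[V_0(K)\le V_0(K_1)+V_0(K_2)\le\unV_0(K).\]
Both ends equal $(h^2-1)/8$ by Proposition~\ref{prop:ball}. In particular the first inequality is not strict, so one of the two knots is even.
\end{proof}

\begin{theorem}\label{thm:stretch}
Let $h$ be odd, $n\ge2$ and $\delta_1\notin S_1$. Let $s$ be the least positive integer with $\delta_1+s\in S_1$. Then $\delta_2+\ldots+\delta_n>s$. In particular, if $z_1$ has Puiseux sequence $(p;q)$ and $q/p$ has regular continued fraction $[a_0,\ldots,a_k]$, $a_k\geq 2$, then
\[\delta_2+\ldots+\delta_n>\left\lfloor\frac{a_k-1}{2}\right\rfloor+1.\]
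\end{theorem}

\begin{proof}
The knot $K_1$ is odd with stretch $s$. By Proposition~\ref{prop:ball} and Corollary~\ref{cor:lower}, $V_0(K)=\unV_0(K)>V_0(K_1)$. Proposition~\ref{prop:upper}(b) now forces $\delta_2+\ldots+\delta_n>s$. The last statement follows from Theorem~\ref{thm:sch}, because in that case $K_1=T(p,q)$.
\end{proof}

\section{Examples and discussion}

\subsection{Degree $5$}
For a quintic with two cusps, the numbers $V_0(K_i)$ must add up to $3$. Since $V_0(T(2,2j+1))=\lceil j/2\rceil$, the pairs $(2;11),(2;3)$ and $(2;7),(2;7)$ both give $4$ and are excluded, as in \cite{BH}. On the other hand, there is a quintic with one cusp of type $(2;7)$ and three of type $(2;3)$; see \cite[Section 5.4]{BH}. Here the sum is $5$, so additivity fails for four cusps.

\subsection{Curves with three singular points}
Nothing else in the paper depends on this subsection. We use the following version of Donaldson's Theorems B and C for manifolds with boundary.

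\begin{theorem}[\cite{Lin,OS03}]\label{thm:Lin}
Let $X$ be a smooth compact positive definite Spin four--manifold with $b_1(X)=0$ and $b_2(X)\in\{1,2\}$. If its boundary $(Y,\sss)$ is an L--space, then $d(Y,\sss)=-b_2(X)/4$.
\end{theorem}

The inequality $\le$ is \cite[Theorem 9.6]{OS03} applied to $-X$. The inequality $\ge$ is \cite[Theorem 5]{Lin} applied to $X$ minus a ball, together with the fact that the Pin(2) correction terms of an L--space equal $d/2$. That fact uses the equivalence of monopole and Heegaard Floer homology. This way of combining the two theorems is taken from Lidman, Moore and Vazquez \cite[Lemma 2.7]{LMV}.

\begin{theorem}\label{thm:three}
If $h$ is odd and $n\in\{2,3\}$, then $\sum_{i}V_0(K_i)=(h^2-1)/8$.
\end{theorem}

\begin{proof}
As $\sum2\delta_i<h^2$, we can choose integers $p_i\ge2\delta_i$ with sum $h^2$. Let $P$ be the boundary connected sum of the traces of $p_i$--surgery on $K_i$, and let $\sigma_i\in H_2(P)$ be the corresponding generators. Then $P$ is positive definite. Each $S^3_{p_i}(K_i)$ is an L--space, since $p_i\ge 2g(K_i)-1$ \cite{OS11}, and so is their connected sum $Y=\partial P$.

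Slide the first handle over the others. It is now attached along $K$ with framing $h^2$, so $P$ contains a copy of $N$ carrying the class $\sigma=\sum\sigma_i$. Let $Z$ be its complement, a cobordism from $\partial N$ to $Y$. (This cobordism is standard; compare \cite[Section 6]{BCG}.) Put $X=(-W)\cup_{\partial N}Z$. Then $b_1(X)=0$, and $H_2(X;\Q)$ is the orthogonal complement of $\sigma$ in $H_2(P;\Q)$. So $X$ is positive definite with $b_2(X)=n-1$.

Let $\sst$ be the Spin$^c$ structure on $P$ with $\langle c_1(\sst),\sigma_i\rangle=p_i$ for all $i$. It restricts to $\sss=\sss_0\#\ldots\#\sss_0$ on $Y$. The class $c_1(\sst)$ is dual to $\sigma$, so it vanishes on $Z$, and $\sst|_Z$ comes from a Spin structure. This structure extends over $X$, because $W$ is Spin and $\partial N$ has only one Spin structure. By Theorems~\ref{thm:Lin} and~\ref{thm:HM} and the additivity of $d$,
\[-\frac{n-1}{4}=d(Y,\sss)=\sum_i\Big(\frac{p_i-1}{4}-2V_0(K_i)\Big)=\frac{h^2-n}{4}-2\sum_iV_0(K_i).\qedhere\]
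\end{proof}

\section{Proof of Theorem~\ref{thm:cut}}\label{sec:cut}

\begin{againcut}
Let $K$ be a nontrivial L--space knot and let $J$ be any knot. If $\cC(J)_{\le r}$ has no homology in gradings $0$ and $-1$, then $\unV_0(K\#J)>V_0(K)+r$.
\end{againcut}

\begin{proof}
Use the staircase of Section~\ref{sec:stair}, with $v=V_0(K)$. Let $L\subset\cC(K)$ be the submodule spanned by $x_0,\ldots,x_m$ if $m$ is even, and by $x_0,\ldots,x_{m-1}$ if $m$ is odd. Let $R=\iota_KL$. Both are subcomplexes. Put
\[D=(\cC(K)\otimes\cC(J))_{\le v+r},\qquad E=\cC(J)_{\le r},\]
and let $D_L$ and $D_R$ be the intersections of $D$ with $L\otimes\cC(J)$ and $R\otimes\cC(J)$.

Since $x_m$ lies at $(v,v)$, the generators of $D$ involving $x_m$ span $x_m\otimes E$. If $m$ is even, then $D_L+D_R=D$ and $D_L\cap D_R\cong E$. If $m$ is odd, then $D_L\cap D_R=0$, and $D/(D_L\oplus D_R)$ is $E$ with its grading raised by one. In either case we get an exact sequence
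\[H_0(E)\longrightarrow H_0(D_L)\oplus H_0(D_R)\longrightarrow H_0(D)\longrightarrow H_{-1}(E).\]
The outer groups vanish by hypothesis, so $H_0(D)=H_0(D_L)\oplus H_0(D_R)$.

The map $\iota_K$ exchanges $L$ and $R$. The map $\Phi$ preserves each of them, because $\Phi x_i$ is a sum of terms of $\partial x_i$. By Theorem~\ref{thm:Zem}, $\iota$ sends $D_L$ into $D_R$ and $D_R$ into $D_L$. Hence a class in $H_0(D)$ fixed by $\iota$ has the form $a+\iota a$, with $a\in H_0(D_L)$. It is not essential, since $\iota$ is the identity on $H_0(\cC(K\#J))=\F$. An essential fixed class at a lower level would map to one in $H_0(D)$, so $\unV_0(K\#J)>v+r$.
\end{proof}

\appendix
\section{The stretch of a torus knot}\label{app}

\begin{proof}[Proof of Theorem~\ref{thm:sch}]
Here $S$ is generated by $p$ and $q$, and $g=(p-1)(q-1)/2$. Put $a=a_k$ and let $q'/p'=[a_0,\ldots,a_{k-1}]$ be the previous convergent. The recursion for convergents gives
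\begin{equation}\label{eq:conv}
pq'-qp'=\pm1,\qquad ap'\le p\le(a+1)p',\qquad aq'\le q\le(a+1)q'.
\end{equation}
We will use only these relations, so after exchanging $(p,p')$ with $(q,q')$ we may take the sign to be $+$.

Let $j\ge0$ and $\rho=2j+1$. Since $2(g+j)+p+q=pq+\rho$, we have $g+j\in S$ if and only if the equation $pu+qw=pq+\rho$ has a solution with $u$ and $w$ odd and positive. Its integer solutions are
\[u=\rho q'-cq,\qquad w=(c+1)p-\rho p',\qquad c\in\Z.\]
Call $c$ \emph{good} if $u$ and $w$ are both odd. This depends only on the parity of $c$, and not on the odd number $\rho$. Some $c$ is good, because $g+j$ is an integer combination of $p$ and $q$. As $p$ and $q$ are not both even, exactly one of $0$ and $1$ is good.

By \eqref{eq:conv}, the numbers $\rho p'/p$ and $\rho q'/q$ both lie in $[c_0,c_0+1]$, where $c_0=0$ if $\rho\le a$, and $c_0=1$ if $a<\rho\le2a$. Then $c>c_0$ gives $u\le0$, while $c<c_0$ gives $w\le0$, and $c=c_0$ gives $u,w\ge0$. So $g+j\in S$ if and only if $c_0$ is good.

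Membership of $g+j$ in $S$ is therefore constant for $\rho\le a$, and changes at the next odd value of $\rho$, which is at most $a+2\le2a$. The stretch is thus the number of odd integers in $[1,a]$, namely $\lfloor(a-1)/2\rfloor+1$.
\end{proof}

\end{document}
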